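\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{A short proof for the maximum second eigenvalue\\ of outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\lambda_k(G)$ for the $k$th largest adjacency eigenvalue of a graph $G$.
Brooks, Gu, Hyatt, Linz and Lu~\cite{BGHLL} found the connected outerplanar graphs
of large order $n$ with maximum $\lambda_2$. They consist of two equal fans, joined
by an edge between vertices of smallest degree if $n$ is even, and through a cut
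vertex if $n$ is odd. We give a short, self-contained proof of this theorem. One
counting inequality places each sign class of the second eigenvector inside a fan,
and one rule for moving edges determines the rest. The proof needs no series
expansion, no auxiliary extremal problem and no earlier theorem on the spectral
radius of outerplanar graphs. The same tools give short proofs of the results
of~\cite{BGHLL} on 2-connected graphs and on the asymptotics of $\lambda_k$.
\end{abstract}

\section{Introduction}

For a simple graph $G$ of order $n$ with adjacency matrix $A$, we list the
eigenvalues of $A$ as $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. We call $G$
\emph{outerplanar} if some plane drawing of it has every vertex on the outer face.
The basic example is the \emph{fan} $F_q=K_1\vee P_{q-1}$, in which one vertex, the
\emph{hub}, is adjacent to all vertices of a path.

Cvetkovi\'c and Rowlinson~\cite{CR} conjectured that $F_n$ maximizes $\lambda_1$
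among outerplanar graphs of order $n$. Tait and Tobin~\cite{TT} confirmed this for
large $n$, and Lin and Ning~\cite{LN} for every $n\ne6$. Brooks, Gu, Hyatt, Linz and
Lu~\cite{BGHLL} then studied $\lambda_{k,\max}(n)$, the largest value of $\lambda_k$
on connected outerplanar graphs of order $n$. The four theorems below are theirs,
except that we give explicit bounds on $n$ where they take $n$ sufficiently large.
The first is asymptotic.

\begin{theorem}\label{thm:k}
Fix $k\ge2$. Then $\lambda_{k,\max}(n)=\sqrt{n/k}+1+O(1/\sqrt n)$. In an outerplanar
graph of order $n$ with $\lambda_k=\lambda_{k,\max}(n)$, there are $k$ vertices of
degree $n/k+O(1)$, and all other degrees are $O(1)$.
\end{theorem}

The main result of~\cite{BGHLL} is the exact solution for $k=2$. Let $F_q\!-\!F_q$
consist of two disjoint copies of $F_q$ and an edge from an end of one path to an end
of the other (see Figure~\ref{fig}).

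\begin{theorem}\label{thm:even}
Let $n=2q\ge600$. Then $F_q\!-\!F_q$ is the only connected outerplanar graph of order
$n$ with maximum $\lambda_2$.
\end{theorem}

\begin{theorem}\label{thm:odd}
Let $n=2q+1\ge601$. Every connected outerplanar graph $G$ of order $n$ satisfies
$\lambda_2(G)\le\lambda_1(F_q)$. Equality holds if and only if $G-u\cong2F_q$ for
some vertex $u$, and this cut vertex $u$ is then uniquely determined.
\end{theorem}

\begin{remark}
Uniqueness in Theorem~\ref{thm:odd} refers to the property $G-u\cong2F_q$. There may
be other cut vertices, as happens when $u$ has a single neighbor in one of the fans.
\end{remark}

Given disjoint fans $F_p$ and $F_q$ with paths $v_1v_2\cdots$ and $t_1t_2\cdots$, let
$F_p\diamond F_q$ be obtained by adding the edges $v_1t_2$ and $v_2t_1$.

\begin{theorem}\label{thm:two}
Let $n\ge2000$. Then $F_{\lceil n/2\rceil}\diamond F_{\lfloor n/2\rfloor}$ is the
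only 2-connected outerplanar graph of order $n$ with maximum $\lambda_2$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6,v/.style={circle,fill,inner sep=1.3pt}]
\foreach \s in {0,5}{
  \node[v] at (\s+2,-1.3){};
  \foreach \i in {0,...,4}{\node[v] at (\s+\i,0){}; \draw (\s+2,-1.3)--(\s+\i,0);}}
\draw (0,0)--(9,0);
\begin{scope}[shift={(12,-1)}]
\node[v] at (2,-1.1){}; \node[v] at (5,1.9){};
\foreach \i in {0,...,4}{
  \node[v] at (\i,0){}; \draw (2,-1.1)--(\i,0);
  \node[v] at (3+\i,0.8){}; \draw (5,1.9)--(3+\i,0.8);}
\draw (0,0)--(4,0) (3,0.8)--(7,0.8) (3,0)--(3,0.8) (4,0)--(4,0.8);
\end{scope}
\end{tikzpicture}
\caption{The graphs $F_6\!-\!F_6$ and $F_6\diamond F_6$.}\label{fig}
\end{figure}

The proof of Theorems~\ref{thm:even} and~\ref{thm:odd} in~\cite{BGHLL} starts from
Theorem~\ref{thm:k}, sharpens the degree estimates by counting paths of length up to
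four, and then compares series that count walks, case by case. Two recent papers work
instead with the positive and negative parts of the second eigenvector, a classical
approach (see Powers~\cite{Pow}). Wang and Guo~\cite{WG} deduce the odd case, small
orders included, from the Lin--Ning theorem. For even $n$ they show that an extremal
graph consists of two maximal outerplanar graphs of order $n/2$ and a bridge, without
identifying the two graphs. The closest work to ours is by Lin, Liu, Yin and
You~\cite{LLYY}, who treat both parities. They develop a nodal domain theorem with
Dirichlet boundary conditions and apply the Lin--Ning theorem for odd $n$. For even
$n$ they solve a further extremal problem, that of maximizing the largest eigenvalue
of $A(H)-\mathbf e_v\mathbf e_v^T$ over outerplanar graphs $H$ with a root $v$.

Our proof needs neither the Lin--Ning theorem nor the rooted problem, because of two
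observations. First, measured on the scale of $(\lambda-1)^2$, a vertex that misses
the hub costs almost $1$, whereas joining two fans costs only $O(1/\sqrt n)$. A crude
count therefore forces a dominating vertex in each sign class, wherever the joining
edges lie (Corollary~\ref{cor:fan}). Second, edges can be moved to increase
$\lambda_2$ almost as freely as to increase $\lambda_1$ (Lemma~\ref{lem:move}). This
locates the joining edges with no further eigenvalue estimate, even in the
2-connected case. The price of the crude count is that we do not reach the small
orders covered in~\cite{LLYY,WG}.

Section~\ref{sec:lem} contains the lemmas, and Section~\ref{sec:k} proves
Theorem~\ref{thm:k}. Theorems~\ref{thm:even} and~\ref{thm:odd} are proved in
Section~\ref{sec:exact}, which depends only on Section~\ref{sec:lem}.
Section~\ref{sec:two} proves Theorem~\ref{thm:two}, and Section~\ref{sec:future}
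raises two questions.

\section{Notation and lemmas}\label{sec:lem}

We write $N(v)$, $N[v]$ and $d_v$ for the neighborhood, closed neighborhood and
degree of a vertex $v$. For a vertex set $S$, the induced subgraph is $G[S]$ and its
number of edges is $e(S)$. From linear algebra we use the Courant--Fischer,
interlacing and Perron--Frobenius theorems. By the last of these, a proper subgraph
of a connected graph has strictly smaller $\lambda_1$.

An outerplanar graph has no $K_{2,3}$ or $K_4$ minor, and satisfies $e(S)\le2|S|$ for
all $S$. Hence two vertices have at most two common neighbors, and every neighborhood
induces a disjoint union of paths. In particular, an outerplanar graph with a
dominating vertex is a spanning subgraph of a fan.

Our first lemma applies the eigenvalue equation twice, as in~\cite{TT}, and bounds
the entries outside $N[u]$ by degrees, as in~\cite{LN}. Since we can afford a poor
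constant, the structural analysis in~\cite{LN} is not needed.

\begin{lemma}\label{lem:count}
Let $H$ be outerplanar of order $m$, with $\rho=\lambda_1(H)>0$. Let $u$ be a vertex
at which a nonnegative eigenvector for $\rho$ is largest. Put $W=V(H)\setminus N[u]$,
and let $X\subseteq W$ be the set of vertices at distance two from $u$. Then
\[
(\rho-1)^2\;\le\; d_u+1+\frac2\rho\sum_{w\in X}d_w
\;\le\; d_u+1+\frac{12|W|}{\rho}\;=\;m-\Bigl(1-\frac{12}\rho\Bigr)|W|.
\]
\end{lemma}

\begin{proof}
Scale the eigenvector $\bz$ so that $z_u=1$. Then $\sum_{w\in N(u)}z_w=\rho$, and
$z_w\le d_w/\rho$ for every $w$. Thus
\[
\rho^2=d_u+\sum_{w\ne u}|N(w)\cap N(u)|\,z_w\le d_u+2\rho+\frac2\rho\sum_{w\in X}d_w .
\]
Each vertex of $W$ has at most two neighbors outside $W$, since these lie in $N(u)$.
So $\sum_{w\in W}d_w\le2e(W)+2|W|\le6|W|$.
\end{proof}

From now on $q\ge300$, and we put
\[
\theta=1+\sqrt{q-1/4}>18 .
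\]
The test vector in the next proof is modeled on the Perron vector of a wheel, which
is used in~\cite{LN}.

\begin{lemma}\label{lem:lower}
We have $\lambda_1(F_q)>\theta$. If $G$ has an induced subgraph consisting of two
disjoint copies of $F_q$ and at most two edges between their paths, then
$\lambda_2(G)>\theta$.
\end{lemma}

\begin{proof}
Let $\by$ equal $\theta-2$ at the hub of $F_q$ and $1$ on its path. Then
\[
\by^T(A(F_q)-\theta I)\by=(\theta-2)\bigl(q-(\theta-1)^2\bigr)-2=\frac{\theta-2}4-2>2 .
\]
This gives the first statement. In $G$, place a copy of $\by$ on each fan. With
respect to these two vectors, the quadratic form of $A(G)-\theta I$ has diagonal
entries greater than $2$ and off-diagonal entries in $[0,2]$. It is therefore
positive definite on a plane, so $\lambda_2(G)>\theta$.
\end{proof}

\begin{corollary}\label{cor:fan}
An outerplanar graph $H$ with $\lambda_1(H)>\theta$ has at least $q$ vertices. If it
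has exactly $q$, then it is a spanning subgraph of $F_q$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:count} gives $q-1/4<m-|W|/3$. So $m\ge q$, and $W$ is empty if $m=q$.
\end{proof}

Now let $G$ be a connected graph with adjacency matrix $A$, and let $\bx$ be an
eigenvector for $\lambda=\lambda_2(G)$. The sets $V^+=\{v:x_v>0\}$ and
$V^-=\{v:x_v<0\}$ are nonempty, because $\bx$ is orthogonal to the Perron vector.
Give each pair $vw$ the \emph{weight} $|x_vx_w|$. Call an edge between $V^+$ and
$V^-$ \emph{crossing}, and let $c$ be the total weight of the crossing edges. Write
$\bx=\ba-\bb$, where $\ba,\bb\ge0$ are supported on $V^+$ and $V^-$ respectively, so
that $c=\ba^TA\bb$. Multiplying $(A-\lambda I)\bx=0$ by $\ba^T$ and by $\bb^T$ gives
\begin{equation}\label{eq:c}
\ba^T(A-\lambda I)\ba=\bb^T(A-\lambda I)\bb=c .
\end{equation}
This standard calculation (compare~\cite{Pow,LTW}) shows that
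\begin{equation}\label{eq:sign}
\lambda_1(G[V^\pm])\ge\lambda,\quad\text{with strict inequality if there is a crossing edge.}
\end{equation}

Let $G'$ be another graph on $V(G)$, with adjacency matrix $A'$. Keeping $\bx$ and
the weights fixed, we call $G'$ an \emph{improvement} of $G$ if, in passing from $G$
to $G'$,
\begin{enumerate}
\item[(i)] the total weight of the edges inside $V^+$ does not decrease, and likewise
for $V^-$;
\item[(ii)] the total weight of the crossing edges does not increase;
\item[(iii)] $A'\bx\ne A\bx$.
\end{enumerate}
If (i) and (ii) hold and one of the three totals changes, then
$\bx^TA'\bx>\bx^TA\bx$, so (iii) is automatic. Two special cases of the next lemma,
adding an edge inside $V^\pm$ and deleting a crossing edge, appear in~\cite{WG}.

\begin{lemma}\label{lem:move}
If $G$ has a crossing edge and $G'$ is an improvement of $G$, then
$\lambda_2(G')>\lambda_2(G)$.
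\end{lemma}

\begin{proof}
Choose a nonzero vector $\by=\alpha\ba-\beta\bb$ orthogonal to an eigenvector for
$\lambda_1(G')$. Put $c'=\ba^TA'\bb$, so $0\le c'\le c$ by (ii). By~\eqref{eq:c}
and (i),
\[
\by^T(A'-\lambda I)\by\ge c(\alpha^2+\beta^2)-2c'\alpha\beta
=(c-c')(\alpha^2+\beta^2)+c'(\alpha-\beta)^2\ge\frac c2(\alpha-\beta)^2 .
\]
Suppose $\lambda_2(G')\le\lambda$. Then the left side is at most $0$, with equality
only if $A'\by=\lambda\by$. As $c>0$, we get $\alpha=\beta$ and
$A'\bx=\lambda\bx=A\bx$, contrary to (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:k}}\label{sec:k}

As in~\cite{BGHLL}, we delete vertices of large degree and use interlacing. The
degree estimates then follow from two applications of Lemma~\ref{lem:count}.
Throughout, $n$ is large and implied constants depend on $k$.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $q=\lfloor(n-1)/k\rfloor\ge n/k-1$. Take $k$ disjoint copies of $F_q$ and
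$n-kq-1$ isolated vertices, and join a new vertex to one vertex of each component. By
interlacing and Lemma~\ref{lem:lower}, this connected outerplanar graph has
$\lambda_k>\theta$. It therefore suffices to study an outerplanar graph $G$ of order
$n$ with $\lambda=\lambda_k(G)\ge1+\sqrt{n/k-2}$.

Let $U=\{u_1,\dots,u_k\}$ consist of $k$ vertices of largest degree, with $u_k$ of
least degree among them. Let $G_i=G-(U\setminus\{u_i\})$, and let $D_i$ be the degree
of $u_i$ in $G_i$. Put $R=V(G)\setminus\bigcup_iN[u_i]$ and $r=|R|$. Since two
neighborhoods share at most two vertices, every vertex outside $U$ has at most $3k$
neighbors outside $R$, and
\begin{equation}\label{eq:sum}
\sum_{i=1}^kD_i\le n-r+k^2 .
\end{equation}

Interlacing gives $\lambda_1(G_i)\ge\lambda$. So the vertex $u$ of
Lemma~\ref{lem:count}, applied to $G_i$, has degree at least
$(\lambda-1)^2-1-12n/\lambda\ge n/k-O(\sqrt n)$. The case $i=k$ shows that all
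vertices of $U$ have at least this degree, so $r=O(\sqrt n)$ by~\eqref{eq:sum}. The
degrees outside $U$ are at most $r+3k=O(\sqrt n)$. Hence $u=u_i$.

Let $X_i$ be the set of vertices at distance two from $u_i$ in $G_i$. For $j\ne i$,
at most two vertices of $X_i$ are adjacent to $u_j$. Otherwise, contracting the edges
of $G_i$ at $u_i$ would give a $K_{2,3}$ minor of $G$. Thus $Y=X_i\cup R$ has at most
$r+2k$ vertices, and $\sum_{w\in Y}d_w\le2e(Y)+3k|Y|=O(\sqrt n)$. The first
inequality of Lemma~\ref{lem:count} now gives
\[
n/k-2\le(\lambda-1)^2\le D_i+O(1)\qquad(1\le i\le k).
\]
Together with~\eqref{eq:sum}, this forces $r=O(1)$, $D_i=n/k+O(1)$ and
$(\lambda-1)^2=n/k+O(1)$. All assertions of the theorem follow.
\end{proof}

\section{The exact result for \texorpdfstring{$\lambda_2$}{the second eigenvalue}}
\label{sec:exact}

We keep the notation $\lambda$, $\bx$, $V^\pm$ of Section~\ref{sec:lem}.

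\subsection{When \texorpdfstring{$n$}{n} is even}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $G$ be extremal. Lemma~\ref{lem:lower} gives
$\lambda\ge\lambda_2(F_q\!-\!F_q)>\theta$. By~\eqref{eq:sign} and
Corollary~\ref{cor:fan}, the sets $V^+$ and $V^-$ have $q$ vertices each, and each
induces a spanning subgraph of $F_q$. As $G$ is connected, it has a crossing edge. By
Lemma~\ref{lem:move}, no connected outerplanar graph is an improvement of $G$.

Complete both sides to fans and delete all crossing edges but one. If this changed
$G$, it would be an improvement. So $G$ consists of two fans and one edge $vw$, with
$v\in V^+$ and $w\in V^-$.

Let $v_1\cdots v_{q-1}$ be the path of the fan on $V^+$. A vertex at which $\bx$ is
largest has at least $\lambda>3$ neighbors in $V^+$, so it is the hub. Suppose that
$v$ is not an end of the path.
\begin{itemize}
\item If $x_{v_1}\le x_v$, replace $vw$ by $v_1w$. The crossing weight does not
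increase, and $(A\bx)_{v_1}$ changes by $x_w\ne0$.
\item If $x_{v_1}>x_v$, then $v$ is not the hub, so $v=v_i$ with $1<i<q-1$. Replace
$v_iv_{i+1}$ by the heavier edge $v_1v_{i+1}$. This is a P\'osa rotation~\cite{Pos},
and it leaves a fan with path $v_i\cdots v_1v_{i+1}\cdots v_{q-1}$.
\end{itemize}
In both cases we obtain a connected outerplanar improvement, a contradiction. So $v$
is an end of its path. The same holds for $w$ by symmetry, and $G\cong F_q\!-\!F_q$.
\end{proof}

\subsection{When \texorpdfstring{$n$}{n} is odd}

Here the deduction is essentially that of~\cite{LLYY,WG}, with
Corollary~\ref{cor:fan} in place of the Lin--Ning theorem.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Suppose $\lambda\ge\lambda_1(F_q)$, so that $\lambda>\theta$. By~\eqref{eq:sign} and
Corollary~\ref{cor:fan}, we have $|V^\pm|\ge q$. One of the two sets, say $V^+$, has
exactly $q$ vertices and so induces a spanning subgraph of $F_q$. Then
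\[
\lambda_1(F_q)\le\lambda\le\lambda_1(G[V^+])\le\lambda_1(F_q).
\]
Thus $\lambda=\lambda_1(F_q)$ and $G[V^+]\cong F_q$, and by~\eqref{eq:sign} there is
no crossing edge. Since $G$ is connected, some vertex $u$ lies outside $V^+\cup V^-$.
So $|V^-|=q$, and the same argument gives $G[V^-]\cong F_q$. Hence $G-u\cong2F_q$.
Deleting any other vertex leaves a component of order at least $q+1$, so $u$ is
unique.

Conversely, if $G-u\cong2F_q$, then interlacing places $\lambda_2(G)$ between
$\lambda_2(2F_q)$ and $\lambda_1(2F_q)$, and both equal $\lambda_1(F_q)$. Joining $u$
to one vertex of each fan gives a connected outerplanar graph of this kind.
\end{proof}

\section{The 2-connected case}\label{sec:two}

A 2-connected outerplanar graph can be drawn as a convex polygon with noncrossing
chords. It is a \emph{triangulation} if no chord can be added. A fan is a
triangulation whose sides are the path edges and the two edges from the hub to the
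ends of the path.

Take two disjoint triangulations, choose a side of each, and join the endpoints of
these sides by either of the two possible matchings. We call the resulting graph
\emph{admissible}; it is 2-connected and outerplanar. The four matched vertices are
its \emph{ports}, and each port has a \emph{partner} in the other triangulation. To
\emph{move} a port $v$ with partner $t$ to $v'$ is to replace $vt$ by $v't$. This
changes $(A\bx)_t$ by $x_{v'}-x_v$, and it does not increase the crossing weight if
$|x_{v'}|\le|x_v|$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $G$ be extremal and let $q=\lfloor n/2\rfloor\ge1000$. Lemma~\ref{lem:lower}
applies to $F_{n-q}\diamond F_q$, so $\lambda>\theta>32$. By~\eqref{eq:sign} and
Corollary~\ref{cor:fan}, we have $|V^\pm|\ge q$, so at most one entry of $\bx$ is
zero. Since $G$ is 2-connected, there is a crossing edge. By Lemma~\ref{lem:move}, no
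admissible graph is an improvement of $G$.

Choose the sign of $\bx$ so that $T=V^-$ has $q$ vertices, and put
$S=V(G)\setminus T$. Edges at a zero entry have weight $0$, so we may use $S,T$ in
place of $V^+,V^-$ in (i) and (ii). By Corollary~\ref{cor:fan} and its proof, $G[T]$
has a dominating vertex. For $G[S]$, Lemma~\ref{lem:count} gives
$q-\frac14<q+1-\frac58|W|$, so $|W|\le1$. Thus some $u\in S$ is adjacent to all other
vertices of $S$, with at most one exception. Every $v\in S$ has a neighbor in $S$,
because $\lambda x_v\ge0$. So $G[S]$ and $G[T]$ are connected.

\medskip\noindent{\bf Claim 1:} $G$ is admissible, with triangulations $G[S]$ and
$G[T]$.\medskip

Disjoint connected sets cannot interleave on the polygon, so $S$ and $T$ are arcs of
it. Delete all chords between $S$ and $T$. Close each arc to a polygon by joining its
ends, and add chords to triangulate both polygons. The result is admissible and
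satisfies (i) and (ii). Each edge that was added or deleted changes $A\bx$. These
changes cannot cancel, as they are nonnegative on $S$ and nonpositive on $T$. Hence
no edge was added or deleted, which proves the claim.

\medskip
It follows that $G[T]$ is a fan and that the neighbors of $u$ in $S$ induce a path
$v_1\cdots v_m$. Write $x_j$ for $x_{v_j}$. A vertex with zero entry has a neighbor
in $T$, so it is a port. Every vertex of $S\setminus\{u\}$ has at most four neighbors
in $S$. Therefore $\bx$ is largest at $u$, and
\begin{equation}\label{eq:half}
x_v\le4x_u/\lambda<x_u/2\qquad\text{for all }v\in S\setminus\{u\}.
\end{equation}

\noindent{\bf Claim 2:} $G[S]$ is a fan with hub $u$.\medskip

We adapt the last step of~\cite{LN}. If the claim fails, the exceptional vertex $w$
has exactly two neighbors in $S$, say $v_i$ and $v_{i+1}$. Detach $w$ from them, and
join it instead to $u$ and to an end $v$ of the path, chosen as follows. If $w$ is
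not a port, choose $v$ so that $\{u,v\}$ is not the pair of ports. If $w$ is a port,
we may assume that the other port in $S$ is $v_i$. When $x_1\le x_i$, move that port
to $v_1$ and take $v=v_1$. When $x_1>x_i$, replace $v_iv_{i+1}$ by $v_1v_{i+1}$ and
take $v=v_i$, which is now an end.

In each case the new graph is admissible. By~\eqref{eq:half} we have
$x_u+x_v>x_i+x_{i+1}$, so the weight inside $S$ does not decrease and $(A\bx)_w$
increases. This is an improvement, a contradiction.

\medskip\noindent{\bf Claim 3:} Up to reversing the path, the ports in $S$ are $v_1$
and $v_2$, and $x_1<x_2$.\medskip

If $u$ is a port, the other port is an end, say $v_1$, and moving the port $u$ to
$v_2$ is an improvement by~\eqref{eq:half}. So the ports are $v_i$ and $v_{i+1}$,
where we may assume $i\le m-2$. If $x_1\ge x_{i+1}$, replace $v_{i+1}v_{i+2}$ by
$v_1v_{i+2}$. The ports stay consecutive, no weight is lost, and $(A\bx)_{v_1}$
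increases by $x_{i+2}>0$. This would be an admissible improvement, so $x_1<x_{i+1}$.

Suppose $i\ge2$. Move the port $v_{i+1}$ to $v_1$, which changes $A\bx$ at its
partner. Then make the ports consecutive again, as follows. If $x_2\le x_i$, move the
port $v_i$ to $v_2$. If $x_2>x_i$, reverse the segment $v_2\cdots v_i$ of the path.
This replaces $v_1v_2$ and $v_iv_{i+1}$ by $v_1v_i$ and $v_2v_{i+1}$, and adds weight
$(x_{i+1}-x_1)(x_2-x_i)>0$. Either way we have an admissible improvement. So $i=1$,
which proves the claim.

\medskip
The proof of Claim 3 applies equally to the fan $G[T]$ and the vector $-\bx$. So the
ports in $T$ are the first two vertices $t_1,t_2$ of its path, and
$|x_{t_1}|<|x_{t_2}|$. If the matching were $\{v_1t_1,v_2t_2\}$, then changing it to
$\{v_1t_2,v_2t_1\}$ would reduce the crossing weight by
$(x_2-x_1)(|x_{t_2}|-|x_{t_1}|)>0$, again an improvement. Hence
$G\cong F_{n-q}\diamond F_q$.
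\end{proof}

\section{Future directions}\label{sec:future}

Lemma~\ref{lem:move} holds for all connected graphs. In which other classes can it be
paired with an analogue of Corollary~\ref{cor:fan} to find the graphs with maximum
$\lambda_2$? Planar graphs of even order are a natural test, since~\cite{WG} already
describes their coarse structure.

Brooks, Gu, Hyatt, Linz and Lu also conjecture that
$\lambda_{k,\max}(kq+1)=\lambda_1(F_q)$ for fixed $k$ and large $q$. For $k\ge3$, the
argument of Section~\ref{sec:k} determines $(\lambda_{k,\max}-1)^2$ only up to a
constant. Is there a version of Lemma~\ref{lem:move} for $\lambda_k$ that gives the
exact value?

\end{document}
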